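\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ran}{ran}

\title{Bosonization without constraints\\and its optimal redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that fermions on a lattice of any dimension admit a bosonization which involves no constraints and maps every local even operator to an operator on a bounded number of qubits. It is obtained by attaching Wilson lines to the fermions in a $\Gamma$ model on a hierarchical graph. We then determine the price of using fewer qubits. For $n$ modes in dimension $d\geq 2$ and $r\ll n$ extra qubits, the optimal weight of a bosonization by Pauli strings is of order $\log(n/r)/\log\log(n/r)$, whether or not constraints are allowed. With no extra qubits it is of order $\log n/\log\log n$, and no unitary map, Clifford or not, does better. Bounded weight is possible precisely when the redundancy is extensive.
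\end{abstract}

\tableofcontents

\section{Introduction}

Fermions on a chain can be replaced by spins at no cost \cite{JW}. The Hilbert space stays the same and each local even operator acts on a few spins. Much effort has gone into finding a substitute for this transformation in higher dimensions, first in lattice field theory and later because of its role in quantum simulation \cite{review}. Three costs are commonly compared. These are the \emph{weight}, i.e.\ the number of qubits on which a hopping or number operator acts, the \emph{redundancy}, i.e.\ the number of extra qubits, and the presence of \emph{constraints} on physical states.

Known constructions belong to two families. The first includes the $\Gamma$ model \cite{W,szczerba,BR} and the maps of \cite{BK,ball,VC,CKR,DK}. It achieves bounded weight with an extensive redundancy and an extensive set of constraints. The second has no constraints and no extra qubits, but its weight grows with the number $n$ of modes, at best as $\log n$ \cite{BK,vlasov,jiang}. Interpolations have been studied in \cite{CX,OS,CISS}. The best asymptotic result known to us is due to O'Brien and Strelchuk \cite{OS}, who obtain weight $O(\log(n/r))$ on the square lattice with $r$ extra qubits and constraints. Bochniak and Ruba \cite{BR} suggested that such difficulties may be inherent to fermions, and left open the efficient treatment of constraints in general geometries.

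Two negative results support this suggestion. Jiang et al.\ \cite{jiang} proved that strings representing single Majorana operators have average weight at least $\log_3(2n)$. This does not restrict the hopping operators of a lattice, in which strings may cancel. Guaita \cite{guaita} proved that if the qubits have the same geometry as the fermions, then two-dimensional lattices require constraints and long-range entangled physical states. This does not restrict maps which, like those of the second family, are free to arrange qubits differently. We are not aware of an earlier lower bound on the weight of lattice hopping operators which grows with $n$ and applies to such maps.\footnote{Gate counts can also be reduced by changing the encoding during a computation \cite{aigner}. Here we consider a single fixed map.}

In this paper we determine which of the three costs are unavoidable. It turns out that constraints are not among them. On any lattice, and more generally on any graph of polynomial growth, we construct a representation of the canonical anticommutation relations on $O(n)$ qubits in which all hopping operators have bounded weight. Fock basis states are represented by product states. A local fermionic hamiltonian is thus unitarily equivalent, up to a uniform degeneracy, to a sum of few-body spin interactions with no penalty terms.

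Redundancy, on the other hand, is unavoidable. We prove that with $r\ll n$ extra qubits the optimal weight for Pauli strings is of order $\log(n/r)/\log\log(n/r)$. The upper bound is attained without constraints, and the lower bound holds even if they are allowed. In particular, maps with no extra qubits can beat the logarithmic weight of ternary trees on every lattice, but only by a factor $\log\log n$. For these maps the lower bound holds for arbitrary unitary transformations. For maps which are both redundant and not given by Pauli strings we prove a weaker bound, which still shows that bounded weight requires extensive redundancy.

Several tools are borrowed. The first construction combines the kinetic operators of the $\Gamma$ model with the ternary trees of \cite{vlasov,jiang} and with the counting principle of the Gray code. The second is a blocking transformation with disentanglers, in the spirit of \cite{vidal}. Keeping one fermion per block is an idea used in \cite{OS}. The lower bound uses the spread families of \cite{ALWZ}, the commuting support algebras of \cite{BV}, and a variant of the three-string test of statistics of \cite{LW}, which also underlies \cite{guaita}.

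The paper is organized as follows. Section \ref{sec:setup} fixes notation. In section \ref{sec:def} we define bosonizations and state the results precisely. The map of bounded weight is constructed in section \ref{sec:wilson}, and its redundancy is reduced in section \ref{sec:blocking}. Section \ref{sec:lower} contains the lower bounds. We conclude in section \ref{sec:summary}. Appendix \ref{app:entropy} supplies an estimate needed for non-Clifford maps. Appendix \ref{app:expander} shows that on expander graphs constraints cannot be removed at bounded weight.

\section{Geometric setup}\label{sec:setup}

We work with a finite connected graph $\mathfrak G=(V,E)$ without multiple edges and put $n=|V|$. Chains have coefficients in $\mathbb Z_2$. The boundary operator is denoted by $\partial$, and $(\cdot,\cdot)$ is the pairing for which vertices are orthonormal. An oriented edge $e$ runs from $s(e)$ to $t(e)$, and $\overline e$ is its reverse. A \emph{box} is a product of $d$ intervals in $\mathbb Z$, with edges between nearest neighbours. Every cycle in a box is a sum of boundaries of plaquettes. Logarithms are to base $2$ unless indicated otherwise.

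The \emph{support} of an operator $O$ on $(\mathbb C^2)^{\otimes m}$ is the set of qubits on which it acts nontrivially. Its cardinality $|O|$ is the \emph{weight} of $O$. The algebra of operators supported in a set $C$ is denoted by $\End(C)$. Trace and rank are normalized so that $\tr 1=\rk 1=1$. Thus
\begin{equation}
O\neq0\quad\Longrightarrow\quad \rk O\geq 2^{-|O|}.
\label{eq:rank}
\end{equation}

A \emph{string} is a tensor product of Pauli matrices and identities, multiplied by a phase. Two strings either commute or anticommute. A \emph{frame} is a family of pairwise anticommuting hermitian strings. When a hermitian string is specified by a product and the symbol $\propto$, a suitable phase is understood.

We need two standard frames on $t$ qubits. The Jordan--Wigner frame $\chi_1,\dots,\chi_{2t}$ satisfies
\begin{equation}
|\chi_a|\leq a,\qquad |\chi_a\chi_b|\leq|a-b|+1 .
\label{eq:JW}
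\end{equation}
It can be extended by $\chi_{2t+1}\propto\chi_1\cdots\chi_{2t}$, and then the product of all its elements is a c-number. The ternary tree frame \cite{vlasov,jiang} consists of $2t+1$ strings of weight at most $\lceil\log_3(2t+1)\rceil$.

\section{Bosonizations -- weight and redundancy}\label{sec:def}

Here we define the class of maps under consideration and formulate our results. We follow the conventions of \cite{BR}.

Each vertex carries a fermionic mode $\phi(v)$, with Majorana operators $X(v)=\phi(v)+\phi^*(v)$ and $Y(v)=i(\phi(v)-\phi^*(v))$. The Fock space is denoted by $\mathcal F$. The algebra of even operators is generated by $\gamma(v)=iX(v)Y(v)$ and $\mathfrak s(e)=X(s(e))X(t(e))$.

A \emph{bosonization} on $m$ qubits assigns to these generators operators $\Gamma_*(v)$ and $S(e)$ on $(\mathbb C^2)^{\otimes m}$ which satisfy the local relations
\begin{subequations}\label{eq:local}
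\begin{gather}
\Gamma_*(v)=\Gamma_*(v)^*=\Gamma_*(v)^{-1},\qquad \Gamma_*(v)\Gamma_*(v')=\Gamma_*(v')\Gamma_*(v),\\
-S(e)=S(\overline e)=S(e)^*=S(e)^{-1},\qquad S(e)S(e')=(-1)^{(\partial e,\partial e')}S(e')S(e),\\
\Gamma_*(v)S(e)=(-1)^{(\partial e,v)}S(e)\Gamma_*(v).
\end{gather}
\end{subequations}
Physical states are those fixed by $S(e_1)\cdots S(e_k)$ for every circuit $(e_1,\dots,e_k)$, and we require that nonzero ones exist. They carry a representation of the even algebra \cite[section 3]{BR}. For a $1$-chain $\tau$ we write $S(\tau)$ for the product of the corresponding $S(e)$, defined up to sign. Then
\begin{equation}
S(\tau)S(\tau')=(-1)^{(\partial\tau,\partial\tau')}S(\tau')S(\tau)=\pm S(\tau+\tau').
\label{eq:braiding}
\end{equation}

A bosonization is \emph{constraint-free} if all states are physical. It is of \emph{Pauli type} if all $\Gamma_*(v)$ and $S(e)$ are strings. Strings which obey \eqref{eq:local} on a nonzero subspace obey it identically, so every stabilizer encoding of the even algebra is included in our definition. The \emph{weight} $w$ of a bosonization is the largest weight of $\Gamma_*(v)$ and $S(e)$.

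The operators $S(e)$ permute the joint eigenspaces of all $\Gamma_*(v)$ in orbits of size $2^{n-1}$. Hence every nonzero invariant subspace has dimension at least $2^{n-1}$. We define the \emph{redundancy} as
\begin{equation}
r=m-n+1\geq0 .
\end{equation}
We call a bosonization \emph{ancilla-free} if $r=0$, or if it is obtained from the Fock representation by a unitary map $\mathcal F\to(\mathbb C^2)^{\otimes n}$, in which case $r=1$.

Our results are expressed in terms of
\begin{equation}
x=\frac{n}{r+1},\qquad \omega(x)=\frac{\log(x+16)}{\log\log(x+16)} .
\end{equation}
Positive constants $c_d,C_d$ depend only on $d$ and may change from line to line.
\begin{itemize}
\item[(A)] \emph{Let $V\subset\mathbb Z^d$, and suppose that the ends of every edge differ by at most one in each coordinate. Then there is a constraint-free bosonization of Pauli type on at most $(1+5\cdot4^d)n$ qubits with $w\leq 2+12d(d+1)$. It represents the whole algebra of canonical anticommutation relations, and Fock basis states are represented by computational basis states.}
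\item[(B)] \emph{Let $\mathfrak G$ be a box or a torus with $n=L^d$ sites, $d\geq2$. For every $r\geq0$ there is a constraint-free bosonization of Pauli type with redundancy $r$ and $w\leq C_d\,\omega(x)$.}
\item[(C)] \emph{On the same graphs every bosonization, with or without constraints, satisfies $w\geq c_d\sqrt{\log(x+16)}$. If it is of Pauli type, or if it is ancilla-free, then $w\geq c_d\,\omega(x)$.}
\end{itemize}
Statements (A), (B) and (C) are proven in sections \ref{sec:wilson}, \ref{sec:blocking} and \ref{sec:lower}, respectively.

\section{Bosonization without constraints}\label{sec:wilson}

In the $\Gamma$ model, kinetic operators along paths from different vertices to a common base point anticommute. This is an operator identity, valid whether or not constraints are imposed. We will build an auxiliary graph in which the paths starting at neighbouring lattice sites differ in only a few edges.

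More precisely, let $U\subset\mathbb Z^d$ be a set of $N$ points which is connected by steps changing each coordinate by at most one. We claim that there is a frame $\{g_u\}_{u\in U}$ on at most $a_dN$ qubits, where $a_d=5\cdot4^d$, such that
\begin{equation}
|g_ug_v|\leq12(d+1)\,\|u-v\|_1\qquad\text{for all }u,v\in U .
\label{eq:frame}
\end{equation}
The next two subsections contain the proof.

\subsection{Hierarchical graph}

Let $J\leq N$ be the least positive integer with $2^{J-1}\geq N$. After a translation, $U\subset[0,2^{J-1})^d$. Define maps $\pi_j:\mathbb Z^d\to\mathbb Z^d$ coordinatewise by
\begin{equation}
\pi_0(u)=u,\qquad \pi_j(u)=\left\lfloor\frac{u+2^{j-1}}{2^j}\right\rfloor\quad\text{for }j\geq1 .
\end{equation}
Fibres of $\pi_j$ are cubes of side $2^j$, and $\pi_J$ vanishes on $U$. The shifts are chosen so that walls at different levels never coincide. Indeed, a step from $k-1$ to $k$ in one coordinate changes $\pi_j$, $j\geq1$, only if $k\equiv2^{j-1}\pmod{2^j}$, and this holds for at most one $j$. Therefore
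\begin{equation}
|\{j\geq1:\ \pi_j(u)\neq\pi_j(v)\}|\leq\|u-v\|_1 .
\label{eq:gray}
\end{equation}

Let $\mathfrak H$ be the graph with vertices $(j,\pi_j(u))$, where $0\leq j\leq J$ and $u\in U$. Two vertices are joined by a single edge if they are of the form $(j,\pi_j(u))$ and $(j+1,\pi_{j+1}(u))$ for some $u\in U$. A cube of level $j$ meets at most $2^d$ cubes of level $j+1$ and at most $3^d$ cubes of level $j-1$. Hence all degrees in $\mathfrak H$ are smaller than $3^{d+1}$.

To count the edges, choose a walk of at most $2N$ points which visits all of $U$. Any $2^j$ consecutive points of the walk meet at most $2^d$ cubes of level $j$. Thus the number of edges of $\mathfrak H$ is at most
\begin{equation}
\sum_{j=0}^{J-1}2^d\cdot2^d\left\lceil 2N/2^j\right\rceil\leq4^d(4N+J)\leq a_dN .
\end{equation}

Each $u\in U$ determines a path $\tau_u$ through the vertices $(j,\pi_j(u))$, which runs from $(0,u)$ to the base point $o=(J,0)$. The steps of $\tau_u$ and $\tau_v$ from level $j$ to level $j+1$ coincide unless the paths differ at one of these two levels. By \eqref{eq:gray}, for $u\neq v$ the chain $\tau_u+\tau_v$ consists of at most $2+4\|u-v\|_1\leq6\|u-v\|_1$ edges.

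\subsection{Wilson lines}

At each vertex $a$ of $\mathfrak H$ we place $\lfloor\deg(a)/2\rfloor$ qubits. Their total number is at most the number of edges of $\mathfrak H$. On the qubits at $a$ we choose a frame $\Gamma(a,e)$, indexed by the edges containing $a$, from the ternary tree frame. Its elements have weight at most $d+1$. Now put
\begin{equation}
g_u\propto\prod_{e\in\tau_u}\Gamma(s(e),e)\,\Gamma(t(e),e).
\end{equation}
The factors are, up to phases, kinetic operators of the $\Gamma$ model on $\mathfrak H$. Two of them anticommute if and only if their edges share exactly one vertex, so their products obey the braiding relation in \eqref{eq:braiding}. For $u\neq v$ we have
\begin{equation}
(\partial\tau_u,\partial\tau_v)=\big((0,u)+o,\,(0,v)+o\big)=1,
\end{equation}
and hence $g_u$ and $g_v$ anticommute. In the product $g_ug_v$ only the edges of $\tau_u+\tau_v$ survive. Each contributes weight at most $2(d+1)$, which proves \eqref{eq:frame}.

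To obtain (A), take $U=V$, add one qubit for each vertex and define
\begin{equation}
\phi(v)=\sigma_+(v)\,g_v,\qquad \sigma_+=|0\rangle\langle1| .
\label{eq:phi}
\end{equation}
The canonical anticommutation relations hold on the whole Hilbert space, so there are no constraints. The generators are represented by
\begin{equation}
\Gamma_*(v)=\sigma_3(v),\qquad S(e)=\sigma_1(s(e))\,\sigma_1(t(e))\,g_{s(e)}\,g_{t(e)},
\end{equation}
and \eqref{eq:frame} gives the bound on $w$. The state $|0\dots0\rangle$ is annihilated by all $\phi(v)$. Acting on it with creation operators produces computational basis states, up to phases. This completes the proof of (A).

\subsection{Example: local hamiltonians}

Consider an even hamiltonian $H$ whose terms have bounded range, for instance
\begin{equation}
H=\sum_{u,v}h_{uv}\,\phi^*(u)\phi(v)+\sum_{u,v}\nu_{uv}\,\gamma(u)\gamma(v).
\end{equation}
Substitution of \eqref{eq:phi} gives
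\begin{equation}
H_{\rm spin}=\sum_{u,v}h_{uv}\,\sigma_+^*(u)\sigma_+(v)\,g_ug_v+\sum_{u,v}\nu_{uv}\,\sigma_3(u)\sigma_3(v),
\end{equation}
in which every term has bounded weight. Any representation of the anticommutation relations is a multiple of $\mathcal F$. Hence $H_{\rm spin}$ is unitarily equivalent to $H\otimes1$, and the two partition functions differ by the factor $2^{m-n}$ at every temperature.

The construction is not limited to regular lattices. Krauthgamer and Lee \cite{KL} proved that a graph whose balls of radius $k\geq2$ have at most $k^\rho$ vertices can be embedded as required in (A), with $d=O(\rho\log\rho)$. Thus (A) applies to all such graphs, with constants depending only on $\rho$.

\section{Reduction of redundancy}\label{sec:blocking}

In this section we prove (B). We repeatedly replace a block of Majorana operators by a single one and some qubits. The main point is that an edge between two blocks pays a weight independent of the block size. An edge inside a block pays much more, but it does so only once.

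The \emph{cost} of a frame indexed by a box is the largest $|g_ug_v|$ for nearest neighbours $u,v$. The number $K\geq11$ will be an odd integer.

\subsection{Blocking transformation}\label{sec:step}

Let $B$ be a box with all sides of length at least $2K$. Write the length of a side as $aK+b$ with $0\leq b<K$. Cut this side into intervals of length $K$ and one last interval, of length $K+b$ if $b$ is even and $2K+b$ if $b$ is odd. All lengths are odd and lie between $K$ and $3K$. Products of intervals will be called \emph{blocks}. They form a smaller box $B'$.

We claim that there are hermitian strings $\{\Gamma_u\}_{u\in B}$ on $(|B|-|B'|)/2$ qubits with the following properties.
\begin{enumerate}
\item For $u\neq v$, the strings $\Gamma_u,\Gamma_v$ anticommute if and only if $u,v$ lie in the same block.
\item The product of $\Gamma_u$ over any block is a c-number.
\item $|\Gamma_u|\leq(6K)^d$ for all $u$.
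\item $|\Gamma_u\Gamma_v|\leq4\cdot3^d$ if $u,v$ are nearest neighbours lying in different blocks.
\end{enumerate}
The rest of this subsection contains their construction.

First we need a second partition of $B$. Divide each side into \emph{pairs}, consisting of the two points adjacent to a cut, and \emph{runs}, the maximal intervals of remaining points. A product of $d$ runs is the \emph{core} of a block. It has at least $(K-2)^d\geq3^{d+1}$ points. A product of $k\geq1$ pairs and $d-k$ runs is called a \emph{cluster}. It meets $2^k$ blocks, and each block meets fewer than $3^d$ clusters. Fixing the coordinates along the runs divides a cluster into \emph{junctions} of $2^k$ points. The two ends of an edge between different blocks always lie in one junction.

For every nonempty intersection of a block with a cluster we form a \emph{piece} $p$. It consists of this intersection and of two or three points borrowed from the core of the block, so that $|p|$ is odd. No point is borrowed twice. Two of the borrowed points are named $x_p$ and $y_p$, and all other points of $p$ are called regular. Each core point which has not been borrowed is a piece by itself. In this way every block is partitioned into an odd number of odd pieces.

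A block with $2t+1$ pieces receives $t$ qubits. On them we take the extended Jordan--Wigner frame $\Lambda_p$, indexed by the pieces, with the one-point pieces listed last. By \eqref{eq:JW}, $|\Lambda_p|\leq3^d$ for every piece which comes from a cluster.

Now fix a cluster and order its pieces. It receives $\sum_p(|p|-1)/2$ qubits. On them we take the Jordan--Wigner frame $\chi_u$, indexed by the points of the sets $p'=p\setminus\{y_p\}$. We list first the points $x_p$, then the junctions one after another, and then the remaining points. For each piece put
\begin{equation}
\Delta_u\propto\chi_{x_p}\chi_u\ \ (u\in p\text{ regular}),\qquad
\Delta_{x_p}\propto\chi_{x_p}\prod_{q<p}\ \prod_{u\in q'}\chi_u,\qquad
\Delta_{y_p}\propto\prod_{u\in p'}\Delta_u .
\end{equation}
Products of the $\chi_u$ over sets $I$ and $I'$ commute if and only if $|I||I'|+|I\cap I'|$ is even. Since all $|p'|$ are even, this rule shows that the strings $\Delta_u$ with $u\in p'$ anticommute with each other and commute with those of other pieces. The string $\Delta_{y_p}$ is a product of an even number of anticommuting strings, so it anticommutes with each of them. Thus $\Delta_u$ and $\Delta_v$, $u\neq v$, anticommute exactly when $u,v$ lie in one piece. For a one-point piece we put $\Delta_u=1$.

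Finally we define
\begin{equation}
\Gamma_u=\Lambda_p\otimes\Delta_u\qquad\text{for }u\in p .
\end{equation}
A block $b$ with $2t+1$ pieces accounts for $t+\sum_{p\subset b}(|p|-1)/2=(|b|-1)/2$ qubits, which gives the required total. Property 1 holds because for two points of one block exactly one of the two factors anticommutes. Property 2 holds because the product of $\Delta_u$ over a piece and the product of $\Lambda_p$ over a block are c-numbers, and all $|p|$ are odd. Property 3 follows by counting the qubits of one block and one cluster.

For property 4, let $u\in p$ and $v\in q$ lie in one junction. Both points are regular, so
\begin{equation}
\Gamma_u\Gamma_v\propto\Lambda_p\Lambda_q\otimes(\chi_{x_p}\chi_{x_q})(\chi_u\chi_v).
\end{equation}
By our ordering and \eqref{eq:JW}, each bracket has weight at most $2^d$. The total is at most $2\cdot3^d+2\cdot2^d$, as required.

\subsection{Iteration}

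Let $\{g'_b\}$ be a frame indexed by $B'$. By property 1, the strings
\begin{equation}
g_u=g'_b\otimes\Gamma_u\qquad\text{for }u\in b
\label{eq:lift}
\end{equation}
form a frame indexed by $B$. The factor $g'_b$ cancels for an edge inside a block. Hence
\begin{equation}
\operatorname{cost}(g)\leq\max\left\{2(6K)^d,\ 4\cdot3^d+\operatorname{cost}(g')\right\}.
\label{eq:recursion}
\end{equation}

Suppose first that $\mathfrak G$ is the box $\{1,\dots,L\}^d$. Let $B_0$ be the box with sides $2L,L,\dots,L$. We assign $X(v)$ and $Y(v)$ to its points $(2v_1-1,v_2,\dots,v_d)$ and $(2v_1,v_2,\dots,v_d)$. A frame indexed by $B_0$ then defines a constraint-free bosonization, whose weight is at most twice the cost of the frame.

Put $B_{i+1}=B_i'$. Then $|B_i|\leq2n/K^{di}$, and $|B_i|$ is even because blocks are odd. We stop at the first index $j$ at which one of the following happens.
\begin{itemize}
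\item[(i)] $a_d|B_j|\leq r-1$. Then we use on $B_j$ the frame of section \ref{sec:wilson}, whose cost is at most $12(d+1)$.
\item[(ii)] Condition (i) fails and some side of $B_j$ is shorter than $2K$. Then we use the Jordan--Wigner frame on $|B_j|/2$ qubits.
\end{itemize}
A side of length $L_0$ is reduced in one step to a length between $L_0/K-2$ and $L_0/K$. After $j$ steps its length is therefore between $L_0/K^j-3$ and $L_0/K^j$. In case (ii) this gives $L/K^j<2K+3$, so all sides of $B_j$ are at most $5K$. The top frame then acts on at most $(5K)^d$ qubits.

Applying \eqref{eq:lift} $j$ times adds $n-|B_j|/2$ qubits. The total is at most $n+r-1$ in case (i) and exactly $n$ in case (ii). For $r\geq1$ we add idle qubits to make the redundancy equal to $r$.

For $r=0$ we are in case (ii) and one qubit has to be removed. By property 2, the total fermionic parity is a nontrivial string on the qubits of the top frame. A Clifford transformation of these qubits turns it into a single $\sigma_3$. All even operators commute with this $\sigma_3$, so we may fix its value and discard the qubit. The contribution of the top qubits to any weight is still at most $(5K)^d$.

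It remains to estimate $j$. If $j\geq1$, then (i) failed at step $j-1$. Hence the number $y=2n/K^{d(j-1)}\geq|B_{j-1}|\geq1$ satisfies $r+1\leq(a_d+2)y$, that is $K^{d(j-1)}\leq2(a_d+2)x$. Together with \eqref{eq:recursion} this yields
\begin{equation}
w\leq C_d\left(K^d+\frac{\log(x+16)}{\log K}\right).
\end{equation}
Let $K$ be the least odd integer which is at least $11$ and at least $(\log(x+16))^{1/(2d)}$. Then $w\leq C_d\,\omega(x)$, which proves (B) for boxes.

\subsection{Toroidal geometries}

List the points of each circle of a torus in the order $1,L,2,L-1,\dots$. Neighbours on the circle are at most two positions apart in this list. This identifies the sites of the torus with those of a box in such a way that each $\mathfrak s(e)$ of the torus is a product of at most two kinetic operators of the box. A constraint-free bosonization of the box is therefore also one of the torus, with at most twice the weight. This completes the proof of (B).

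\section{Lower bounds}\label{sec:lower}

We now prove (C). The argument has three steps. We first isolate a set of exceptional qubits, whose size is controlled by the redundancy. Then we show that every other qubit is used by only a few generators. Finally, Fermi statistics forces the exceptional set to be large.

It suffices to consider a box, since the edges which wrap around a torus may be discarded. We denote the hermitian involutions $\Gamma_*(v)$ and $iS(e)$ collectively by $P_f$, $f\in V\cup E$, and call them generators. The support of $P_f$ is denoted by $\Sigma_f$. Each generator anticommutes with at most $4d$ others and commutes with the rest. Let $\mathcal Z$ be the commutant of all generators. The range of a projection in $\mathcal Z$ is an invariant subspace, so every nonzero projection in $\mathcal Z$ has trace at least $2^{-r}$.

We use the following notation for a unital $*$-algebra $\mathcal B$ of operators. For a minimal central projection $z$, the algebra $\mathcal Bz$ is a full matrix algebra of some size $k_z$. Its minimal projections have a common trace $t_z$, and $\tr z=k_zt_z$. We put
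\begin{equation}
\lambda_z=\frac{k_z}{t_z},\qquad \mathcal S(\mathcal B)=\sum_z\tr(z)\log\lambda_z\geq0 .
\label{eq:lambda}
\end{equation}
Quantities of this kind appear in \cite{PP}. If $\mathcal B\subseteq\mathcal Z$, then $t_z\geq2^{-r}$ and $k_z\leq2^r$, so $\mathcal S(\mathcal B)\leq2r$.

\subsection{Exceptional qubits}

Let $\Omega$ be the union of the supports of all elements of $\mathcal Z$ of weight at most $4w$. We claim that
\begin{equation}
|\Omega|\leq w\,2^{4w+5}\,r .
\label{eq:hubs}
\end{equation}

The proof rests on an estimate for an inclusion $\mathcal B\subseteq\mathcal B'$ of unital $*$-algebras:
\begin{equation}
\text{for every }O\in\mathcal B'\text{ there is }b\in\mathcal B\text{ with }\ \rk(O-b)\leq2\big(\mathcal S(\mathcal B')-\mathcal S(\mathcal B)\big).
\label{eq:approx}
\end{equation}
To see this, let $z$ and $z'$ run over minimal central projections of $\mathcal B$ and $\mathcal B'$, and let $\mu_{zz'}$ be the multiplicities of the inclusion. Then $k_{z'}=\sum_z\mu_{zz'}k_z$ and $t_z=\sum_{z'}\mu_{zz'}t_{z'}$, while
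\begin{equation}
\mathcal S(\mathcal B')-\mathcal S(\mathcal B)=\sum_{z,z':\ \mu_{zz'}\geq1}\tr(zz')\,\log\left(\frac{k_{z'}}{k_z}\cdot\frac{t_z}{t_{z'}}\right).
\end{equation}
Both fractions are at least $\mu_{zz'}$. Call a pair in this sum \emph{tight} if their product is less than $2$. For a tight pair we have $\mu_{zz'}=1$, $k_z>k_{z'}/2$ and $t_{z'}>t_z/2$. Hence no $z$ and no $z'$ belongs to two tight pairs.

Let $\Pi$ be the sum of $zz'$ over tight pairs. Every other pair has logarithm at least one, so $\tr(1-\Pi)\leq\mathcal S(\mathcal B')-\mathcal S(\mathcal B)$. For a tight pair $zz'\mathcal B'zz'=\mathcal Bzz'$, since $\mu_{zz'}=1$. As tight pairs are disjoint, there is $b\in\mathcal B$ with $\Pi(O-b)\Pi=0$. Thus $\rk(O-b)\leq2\tr(1-\Pi)$, which proves \eqref{eq:approx}.

Now build $\Omega$ in steps, starting from $\Omega_0=\emptyset$. At step $j$ choose $O\in\mathcal Z$ of weight at most $4w$ whose support contains a qubit $q\notin\Omega_{j-1}$, and add this support to obtain $\Omega_j$. Put $\mathcal B_j=\mathcal Z\cap\End(\Omega_j)$. Some Pauli matrix $\sigma$ on $q$ does not commute with $O$, although it commutes with every $b\in\mathcal B_{j-1}$. By \eqref{eq:rank} and \eqref{eq:approx}, for a suitable $b$,
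\begin{equation}
2^{-4w}\leq\rk[\sigma,O]=\rk[\sigma,O-b]\leq4\big(\mathcal S(\mathcal B_j)-\mathcal S(\mathcal B_{j-1})\big).
\end{equation}
There are therefore at most $2^{4w+3}r$ steps. Each adds at most $4w$ qubits, and \eqref{eq:hubs} follows.

\subsection{Degrees of the remaining qubits}\label{sec:degree}

The \emph{degree} of a qubit is the number of generators which act on it. To bound it we need the following statement.
\begin{quote}
$(\ast)$ Let $C$ be a set of at most $w$ qubits. Let $Q$ be a random hermitian element of $\End(C)$ which takes finitely many values, none of them in $\mathcal Z$. Then some generator fails to commute with $Q$ with probability at least $\eta$.
\end{quote}
We claim that it holds with
\begin{equation}
\eta=\begin{cases}4^{-w}&\text{always},\\ (2w)^{-1}&\text{if the generators and }Q\text{ are strings},\\ (2000w^2)^{-1}&\text{for ancilla-free bosonizations}.\end{cases}
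\label{eq:eta}
\end{equation}
Indeed, choose generators one by one so that each strictly decreases their joint commutant in $\End(C)$, until this commutant equals $\mathcal Z\cap\End(C)$. At most $4^w$ generators are needed. In the case of strings each step halves the dimension, so $2w$ suffice. Every value of $Q$ fails to commute with one of the chosen generators, which gives the first two lines of \eqref{eq:eta}. The third is proven in appendix \ref{app:entropy}.

We will now show that every qubit $q\notin\Omega$ has degree at most
\begin{equation}
D=\left\lceil\frac{8d}{\eta}\left(\frac{2w}{\eta}\right)^{w}\right\rceil .
\label{eq:D}
\end{equation}
We may assume that the degree is positive. Put $\kappa=2w/\eta$ and $F_C=\{f:\ C\subseteq\Sigma_f\}$. Among all sets $C$ containing $q$ choose one which maximizes $|F_C|\,\kappa^{|C|}$. Then $|C|\leq w$ and the degree of $q$ is at most $|F_C|\,\kappa^{w}$. By maximality, a qubit outside $C$ belongs to $\Sigma_h$ for at most a fraction $1/\kappa$ of all $h\in F_C$.

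For $h\in F_C$ expand
\begin{equation}
P_h=\sum_\sigma Q_{h,\sigma}\otimes\sigma,\qquad Q_{h,\sigma}\in\End(C),
\end{equation}
where $\sigma$ runs over the products of Pauli matrices and identities on $\Sigma_h\setminus C$. The coefficients are hermitian, and one of them, say $Q_h$, acts nontrivially on $q$. Since $q\notin\Omega$, we have $Q_h\notin\mathcal Z$. For a bosonization of Pauli type, $Q_h$ is a string.

Suppose that $P_f$ commutes with $P_h$ and that $\Sigma_f$ is disjoint from $\Sigma_h\setminus C$. Then $\sum_\sigma[P_f,Q_{h,\sigma}]\otimes\sigma=0$, so $P_f$ commutes with $Q_h$. Consequently, for a fixed $f$ and a uniformly random $h\in F_C$,
\begin{equation}
\operatorname{Prob}\big([P_f,Q_h]\neq0\big)\leq\frac{w}{\kappa}+\frac{4d}{|F_C|}=\frac\eta2+\frac{4d}{|F_C|}.
\end{equation}
Comparison with $(\ast)$ gives $|F_C|\leq8d/\eta$, and \eqref{eq:D} follows.

\subsection{Obstruction from statistics}\label{sec:triples}

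In this subsection we use only two facts: qubits outside $\Omega$ have degree at most $D\geq1$, and plaquette operators are supported in $\Omega$. The second holds because the product of $S(e)$ around a plaquette belongs to $\mathcal Z$ and has weight at most $4w$. Put $M=1+4dwD(2D+1)^{2d}$. We claim that
\begin{equation}
L<4M\qquad\text{or}\qquad n\leq6M|\Omega| .
\label{eq:dichotomy}
\end{equation}
For the proof assume that $L\geq4M$, so in particular $L\geq2D+1$.

For a vertex $u$ let $N(u)$ be the set of qubits outside $\Omega$ which lie in $\Sigma_e$ for some edge $e$ with an end within distance $D$ of $u$, in the maximum norm. For distinct vertices $u,v$ on a line parallel to the first axis let $W(u,v)=S(\tau)$, where $\tau$ is the segment joining them. Then
\begin{equation}
W(u,v)\in\End\big(\Omega\cup N(u)\cup N(v)\big).
\label{eq:ends}
\end{equation}
Indeed, take a qubit $q$ outside this set. Consider the $D+1$ paths which make $k=0,\dots,D$ steps from $u$ along the second axis, run parallel to $\tau$, and return to $v$. One of the two directions of the second axis leaves room for all of them. Their transverse parts do not act on $q$, because $q\notin N(u)\cup N(v)$. Their parallel parts are disjoint, and at most $D$ edges act on $q$. So one of the paths contains no edge acting on $q$. Its operator differs from $W(u,v)$ by a sign and a product of plaquette operators, which do not act on $q$ either.

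Say that vertices $u,u'$ \emph{conflict} if $u=u'$ or $N(u)\cap N(u')\neq\emptyset$. The set $N(u)$ has at most $2dw(2D+1)^d$ elements, and each qubit belongs to $N(u')$ for at most $2D(2D+1)^d$ vertices $u'$. Hence a vertex conflicts with at most $M$ vertices.

Choose a maximal family of $t$ triples of vertices, each lying on a line parallel to the first axis, such that no two of the $3t$ vertices conflict. On every such line at most $2M\leq L/2$ vertices conflict with none of the chosen ones, since otherwise another triple could be added. Therefore $3tM\geq n/2$. It remains to show that $t\leq|\Omega|$.

For the $i$-th triple $(u_1,u_2,u_3)$ put $W_1=W(u_1,u_2)$ and $W_2=W(u_2,u_3)$. By \eqref{eq:braiding} these operators anticommute, their product is $\pm W(u_1,u_3)$, and they commute with the operators of all other triples. Expand $W_1$ and $W_2$ in products of Pauli matrices and identities outside $\Omega$. Let $\mathcal C_i\subseteq\End(\Omega)$ be the unital $*$-algebra generated by the coefficients. Outside $\Omega$, operators of different triples have disjoint supports. Hence the algebras $\mathcal C_i$ commute with each other.

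We will show that $\mathcal C_i$ has no common eigenvector in the Hilbert space of $\Omega$. Suppose that $\psi$ is one. Restriction of $W_1,W_2$ to vectors of the form $\psi\otimes(\cdot)$ gives anticommuting unitaries $\widetilde W_1,\widetilde W_2$. Write $N_a=N(u_a)$. By \eqref{eq:ends},
\begin{equation}
\widetilde W_1\in\End(N_1\cup N_2),\qquad \widetilde W_2\in\End(N_2\cup N_3),\qquad \widetilde W_1\widetilde W_2\in\End(N_1\cup N_3).
\end{equation}
Conjugations by $\widetilde W_1$ and by $\widetilde W_1\widetilde W_2$ agree on $\End(N_1)$, so they map this algebra to $\End(N_1\cup N_2)\cap\End(N_1\cup N_3)=\End(N_1)$. Automorphisms of a matrix algebra are inner. Hence $\widetilde W_1=O_1\otimes O_2$ with unitaries $O_a\in\End(N_a)$. Since $\widetilde W_1\widetilde W_2$ is trivial on $N_2$ and $\widetilde W_2$ is trivial on $N_1$, it follows that $\widetilde W_2=O_2^{-1}\otimes O_3$ with $O_3\in\End(N_3)$. Then $\widetilde W_1$ and $\widetilde W_2$ commute, which is a contradiction.

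A subspace which is irreducible under all $\mathcal C_i$ together is a tensor product of irreducible representations of the individual algebras. We have just seen that each factor has dimension at least two. Thus $2^t\leq2^{|\Omega|}$, and \eqref{eq:dichotomy} is proven.

\subsection{Weight versus redundancy}

In the first case of \eqref{eq:dichotomy} we have $x\leq n<(4M)^d$. In the second, \eqref{eq:hubs} gives $x\leq6Mw\,2^{4w+5}$. In both cases \eqref{eq:D} implies
\begin{equation}
\log(x+16)\leq C_d\,w\log\frac{2w}{\eta}.
\end{equation}
The first line of \eqref{eq:eta} now gives $\log(x+16)\leq C_dw^2$. Each of the other two gives $\log(x+16)\leq C_dw\log(2w)$, and hence $w\geq c_d\,\omega(x)$. This completes the proof of (C).

We close with a remark on constraint-free bosonizations. Their plaquette operators are c-numbers, so subsection \ref{sec:triples} applies with $\Omega=\emptyset$ and with $D$ equal to the largest degree of a qubit. It gives $D\geq c_d(L/w)^{1/(2d+1)}$. Thus some qubits must be shared by many generators, as happens at the high levels of the graph $\mathfrak H$. This explains why (A) is consistent with \cite{guaita}.

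\section{Summary and outlook}\label{sec:summary}

We constructed a bosonization of bounded weight which has no constraints and represents Fock basis states by product states. It exists in every dimension and on every graph of polynomial growth. We also found the optimal relation between weight and redundancy for Pauli strings on cubic lattices, and the optimal weight of arbitrary ancilla-free maps. Up to a constant factor, constraints are of no help in lowering the weight. What they provide is geometric locality.

The bounds (B) and (C) do not match for maps which are neither ancilla-free nor of Pauli type. There the optimal weight is only known to lie between constant multiples of $\sqrt{\log x}$ and $\log x/\log\log x$ for large $x$. Our arguments also do not cover approximate maps, or maps for which even the local relations \eqref{eq:local} hold only on a subspace.

We made no attempt to optimize constants, and our constructions are not claimed to be competitive on small lattices. It would be useful to find the least weight of a constraint-free bosonization of the square lattice. Another natural problem is to characterize the graphs on which bounded weight is possible without constraints. By (A) and appendix \ref{app:expander}, they include graphs of polynomial growth and exclude expanders.

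\appendix

\section{Entropy estimate for ancilla-free maps}\label{app:entropy}

In this appendix we prove $(\ast)$ with the third value of $\eta$ in \eqref{eq:eta}. For $r=0$ the commutant $\mathcal Z$ consists of c-numbers. For the Fock representation it is spanned by the two parity projections $z_\pm$, each of trace $1/2$.

We replace every value of $Q$ by one of its spectral projections which is not in $\mathcal Z$. Let $T(Q)$ be the set of those $f$ for which $[P_f,Q]\neq0$. A random set $T$ of generators is called \emph{$\theta$-sparse} if $\operatorname{Prob}(f\in T)\leq\theta$ for every $f$. We assume that $T(Q)$ is $(2000w^2)^{-1}$-sparse and derive a contradiction. The idea is that independent copies of $Q$ would generate an algebra too large to fit in $\End(C)$. Averages over random choices are denoted by $\langle\cdot\rangle$. We put $\varepsilon=2^{-8w}$, so that $\ln(1/\varepsilon)\leq6w$.

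\subsection{Averaging over generators}

Let $\Phi_T$ be the average over conjugations by the group generated by all $P_f$ with $f\notin T$. It is the trace-preserving conditional expectation onto their commutant $\mathcal M_T$. Conjugations by generators commute, so $\Phi_T\Phi_{T'}=\Phi_{T\cap T'}$. For a nonzero projection $p$ put
\begin{equation}
\rho=p/\tr p,\qquad \rho_T=\Phi_T(\rho),\qquad I_p(T)=\tr(\rho_T\ln\rho_T)-\tr(\rho_\emptyset\ln\rho_\emptyset).
\end{equation}
The last quantity is the relative entropy of $\rho_T$ with respect to $\rho_\emptyset$. Similarly, for $f\notin T$ the increment $I_p(T\cup\{f\})-I_p(T)$ is the relative entropy of $\rho_{T\cup\{f\}}$ with respect to $\rho_T$.

Relative entropy does not increase under conditional expectations \cite{OP}. Applying $\Phi_{T\cup\{f\}}$ shows that the increment at $T$ is at most the increment at any $T'\supseteq T$ with $f\notin T'$. Order the generators and write $I_p(T)$ as a sum of increments, one for each $f\in T$. Each is bounded by the increment at the set of all predecessors of $f$, and the latter increments sum to $I_p(V\cup E)\leq\ln(1/\tr p)$. We obtain a version of Shearer's inequality \cite{shearer}:
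\begin{equation}
\langle I_p(T)\rangle\leq\theta\ln(1/\tr p)\qquad\text{for }\theta\text{-sparse }T .
\label{eq:shearer}
\end{equation}

Let $N_T(p)$ be the projection onto the kernel of $\Phi_T(p)$. The orthogonal complement of this kernel is the span of the orbit of $\ran p$ under the group used to define $\Phi_T$. Monotonicity of relative entropy under the measurement of $N_T(p)$ gives $I_p(T)\geq-\ln(1-\tr(\rho_\emptyset N_T(p)))$, and hence
\begin{equation}
\tr\big(\rho_\emptyset N_T(p)\big)\leq I_p(T).
\label{eq:kernel}
\end{equation}
Pinsker's inequality \cite{OP} gives, for every projection $N\in\mathcal M_T$,
\begin{equation}
\tr(\rho N)=\tr(\rho_TN)\leq\tr(\rho_\emptyset N)+\sqrt{I_p(T)/2}.
\label{eq:pinsker}
\end{equation}

\subsection{Choice of a parity sector}

We claim that after conditioning on an event of probability at least $1/5$, and possibly replacing $Q$ by $1-Q$, there is a fixed projection $y\in\mathcal Z$ with the following property. For every value of $Q$, for $p=Q$ and $p=1-Q$, and for every $\theta$-sparse $T$,
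\begin{equation}
\rk\big((1-y)Q\big)\leq\varepsilon,\qquad \big\langle\tr\big(y\,N_T(p)\big)\big\rangle\leq6w\theta .
\label{eq:sector}
\end{equation}
For $r=0$ we take $y=1$. Then $\rho_\emptyset=1$ and $\tr p\geq2^{-w}$, so \eqref{eq:shearer} and \eqref{eq:kernel} apply directly. For the Fock representation consider the four ranks $\rk(z_\pm Q)$ and $\rk(z_\pm(1-Q))$. Either all of them exceed $\varepsilon$, or one of them does not. We condition on the most likely of these five events.

Suppose that all four ranks exceed $\varepsilon$. We take $y=1$. A generic subspace $\mathcal V\subseteq\ran p$ of normalized dimension $\min_\pm\rk(z_\pm p)>\varepsilon$ is mapped injectively by both $z_+$ and $z_-$. For $t>0$ let $p_t$ be the projection onto $(z_++tz_-)\mathcal V$. The ratio $\tr(p_tz_-)/\tr p_t$ is continuous and tends to $0$ and $1$ as $t\to0$ and $t\to\infty$. Choose $t$ for which it equals $1/2$, so that $\rho_\emptyset=1$ for the projection $p_t$. The operator $z_++tz_-$ is invertible and commutes with all generators, so it preserves the dimension of the span of an orbit. Thus $\tr N_T(p)\leq\tr N_T(p_t)\leq I_{p_t}(T)$, and \eqref{eq:shearer} gives the claim.

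In the remaining cases we may assume that $\rk(z_-Q)\leq\varepsilon$, and we take $y=z_+$. Let $p_1$ and $p_2$ be the projections onto $\ran Q\cap\ran y$ and $\ker Q\cap\ran y$. Then
\begin{equation}
\tfrac12\geq\tr p_1\geq\tr Q-\varepsilon\geq\varepsilon,\qquad \tr p_2\geq\tfrac12-\tr Q .
\end{equation}
Since $\tr Q$ is a multiple of $2^{-w}$, it is at most $1/2$. If it were equal to $1/2$, then $Q-y=(Q-p_1)-(y-p_1)$ would have rank at most $2\varepsilon$. Every commutator $[P_f,Q]$ would have rank at most $4\varepsilon<2^{-2w}$ and would vanish by \eqref{eq:rank}, contrary to $Q\notin\mathcal Z$. Therefore $\tr p_2\geq2^{-w}$. For both $p_1$ and $p_2$ we have $\rho_\emptyset=2y$. Moreover $N_T(Q)\leq N_T(p_1)$ and $N_T(1-Q)\leq N_T(p_2)$. Now \eqref{eq:sector} follows from \eqref{eq:shearer} and \eqref{eq:kernel}.

After the conditioning, $T(Q)$ is $\theta_0$-sparse with $\theta_0=(400w^2)^{-1}$.

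\subsection{Growth of the generated algebra}

Let $Q_1,\dots,Q_{4w+1}$ be independent copies of $Q$, and let $\mathcal B_j\subseteq\End(C)$ be the unital algebra generated by the first $j$ of them. We choose minimal central projections $z_j$ of $\mathcal B_j$ recursively. Put $z_1=Q_1$. Among those with $z_jz_{j-1}\neq0$, let $z_j$ have the largest value of $\lambda$, defined in \eqref{eq:lambda}. Note that $\tr z_j\geq2^{-w}$ and $1\leq\lambda_{z_j}\leq4^w$.

The projection $R_j$ onto the sum of the ranges of $Q_1,\dots,Q_j$ is central in $\mathcal B_j$. By induction $z_j\leq R_j$. The first inequality in \eqref{eq:sector} gives $\tr((1-y)R_j)\leq j\varepsilon$, and hence
\begin{equation}
\frac{\tr((1-y)z_j)}{\tr z_j}\leq4w\,2^w\varepsilon\leq\frac1{32}\qquad\text{for }j\leq4w .
\label{eq:leak}
\end{equation}

Fix $j\geq2$ and abbreviate $z=z_{j-1}$, $\mathcal B=\mathcal B_{j-1}$ and $T=\bigcup_{i<j}T(Q_i)$. Then $\mathcal B\subseteq\mathcal M_T$. Put
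\begin{equation}
\overline Q=\Phi_T(Q_j),\qquad N_0=N_T(Q_j)+N_T(1-Q_j),\qquad \nu_j=\frac{\tr(zN_0)}{\tr z}\in[0,1].
\end{equation}
Here $N_0$ is the projection onto the kernel of the positive operator $\overline Q-\overline Q^2$. We claim that
\begin{equation}
\lambda_{z_j}\geq(2-\nu_j)\,\lambda_{z_{j-1}} .
\label{eq:growth}
\end{equation}

The set of $b\in\mathcal Bz$ with $Q_jb\in\mathcal M_T$ is a right ideal of the matrix algebra $\mathcal Bz$. It equals $N\mathcal Bz$ for a projection $N\in\mathcal Bz$, and its dimension is $k_z^2\tr N/\tr z$. Since $Q_jN\in\mathcal M_T$, we have $Q_jN=\Phi_T(Q_jN)=\overline QN$. Therefore
\begin{equation}
N\overline QN=NQ_jN=(Q_jN)^*(Q_jN)=N\overline Q^2N,
\end{equation}
which implies $N\leq N_0$. As also $N\leq z$, we get $\tr N\leq\nu_j\tr z$. Thus the image of $Q_j\mathcal Bz$ modulo $\mathcal M_T$ has dimension at least $(1-\nu_j)k_z^2$, while $\mathcal Bz\subseteq\mathcal M_T$. Consequently
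\begin{equation}
\dim(\mathcal B_jz)\geq(2-\nu_j)k_z^2=(2-\nu_j)\lambda_z\tr z .
\end{equation}
On the other hand, summation over the minimal central projections $z'$ of $\mathcal B_j$ gives $\dim(\mathcal B_jz)=\sum_{z'}\lambda_{z'}\tr(zz')\leq\lambda_{z_j}\tr z$. This proves \eqref{eq:growth}.

It remains to estimate $\nu_j$. The operator $\overline Q$ belongs to $\mathcal M_{T(Q_j)}$, and so does $N_0$. We apply \eqref{eq:pinsker} with $p=z$ and the set $T(Q_j)$. Using $\rho_\emptyset\leq2$ and \eqref{eq:leak} we obtain
\begin{equation}
\nu_j\leq2\tr(yN_0)+\tfrac1{32}+\sqrt{I_z(T(Q_j))/2}.
\end{equation}
The set $T$ is $4w\theta_0$-sparse and independent of $Q_j$, so \eqref{eq:sector} applies to the first term. The set $T(Q_j)$ is $\theta_0$-sparse and independent of $z$, so \eqref{eq:shearer} applies to the last. Hence
\begin{equation}
\langle\nu_j\rangle\leq96w^2\theta_0+\tfrac1{32}+\sqrt{w\theta_0/2}<\tfrac12 .
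\end{equation}
Since $\log(2-\nu)\geq1-\nu$ on $[0,1]$, the $4w$ inequalities \eqref{eq:growth} give $\langle\log\lambda_{z_{4w+1}}\rangle>2w$. This contradicts $\lambda_{z_{4w+1}}\leq4^w$ and completes the proof.

\section{Expander graphs}\label{app:expander}

Here we show that some assumption about the geometry is necessary in (A). Suppose that every set $A\subset V$ with $|A|\leq n/2$ is joined to its complement by at least $h|A|$ edges. We claim that every constraint-free bosonization, of any type and any redundancy, satisfies
\begin{equation}
w\geq\frac{h\,(n-1)}{2|E|}\,\log_3(n-1).
\label{eq:expander}
\end{equation}
On expanders of bounded degree the ternary tree is therefore optimal up to a constant factor. The proof combines the uncertainty argument of \cite{jiang} with the standard obstruction to embedding expanders in $\ell_1$ \cite{LLR}.

In the absence of constraints, $iX(u)X(v)$ is represented by a well-defined operator $O_{uv}$, which for $u\neq v$ is a hermitian involution. For fixed $u$ these involutions anticommute. Hence the squares of their expectation values in any state sum to at most one.

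Expand $O_{uv}=\sum_\sigma c_\sigma\sigma$ in products of Pauli matrices and identities, so that $\sum_\sigma c_\sigma^2=1$. In a product of independent uniformly random qubit states, the mean squared expectation value of $O_{uv}$ is $\sum_\sigma c_\sigma^23^{-|\sigma|}\geq3^{-|O_{uv}|}$. Thus $\sum_{v\neq u}3^{-|O_{uv}|}\leq1$, and by convexity
\begin{equation}
\sum_{u\neq v}|O_{uv}|\geq n(n-1)\log_3(n-1),
\label{eq:average}
\end{equation}
where the sum runs over ordered pairs.

For a qubit $q$, call $u$ and $v$ equivalent if $O_{uv}$ acts trivially on $q$. This is an equivalence relation, because $O_{uv}O_{vv'}\propto O_{uv'}$. Let $m_q$ be the number of edges between different classes. A class $A$ is left by at least $h|A|(n-|A|)/n$ edges. Hence there are at most $2nm_q/h$ ordered pairs of inequivalent vertices. Since $\sum_qm_q\leq w|E|$, the left hand side of \eqref{eq:average} is at most $2nw|E|/h$. This proves \eqref{eq:expander}.

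\end{document}
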